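\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{I.\arabic{theorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
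\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the local Weyl law\\ and of universality for free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deleporte and Lambert proved that the rescaled spectral projector of $-\hbar^2\Delta+V$ on $\R^n$ converges locally uniformly to a universal kernel, with error $\cO(\hbar)$ inside the classically allowed region and $\cO(\hbar^{1/3})$ at regular points of its boundary. We give a short proof of this theorem, with the same hypotheses, rates and uniformity. A single argument covers the bulk and the edge. It rests on the Feynman--Kac formula, integration by parts and Cauchy's formula, and it needs no parametrix, pseudodifferential calculus or stationary phase.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V:\R^n\to\R$ be locally integrable and bounded from below. For $\hbar\in(0,1]$, let
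\[
H_\hbar=-\hbar^2\Delta+V
\]
be the self-adjoint operator on $L^2(\R^n)$ given by the corresponding quadratic form. If $V$ is confining, non-interacting fermions at zero temperature and chemical potential $\mu$ occupy the eigenstates of $H_\hbar$ with energy at most $\mu$. Their positions form a determinantal point process $\X$, whose kernel is that of the spectral projector
\[
\Pi_{\hbar,\mu}=\1_{(-\infty,\mu]}(H_\hbar).
\]

The main theorem of Deleporte and Lambert \cite{DL} describes this kernel at the scale of the distance between particles. It is obtained there from an approximation of the propagator $e^{\ii tH_\hbar/\hbar}$ by Fourier integral operators. We show that the theorem also follows from a direct comparison of two resolvents.

\subsection{Main results}

\subsubsection{Setting and assumptions}

We work under the hypothesis of \cite{DL}.

\begin{defn}
The pair $(\mu,V)$ satisfies (H) if $\inf V<\mu$ and, for some $M>\mu$, the set $\{V\le M\}$ is compact and $V$ is $C^\infty$ on the open set $\{V<M\}$.
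\end{defn}

Under (H), the projector $\Pi_{\hbar,\mu}$ has finite rank. Given $x_0\in\R^n$, a scale $\epsilon>0$ and an orthogonal matrix $\cU$, the image of $\X$ under $x\mapsto\epsilon^{-1}\cU(x-x_0)$ is determinantal with kernel
\[
K_{x_0,\epsilon}(x,y)=\epsilon^n\,\Pi_{\hbar,\mu}(x_0+\epsilon\,\cU^*x,\;x_0+\epsilon\,\cU^*y).
\]
Suprema of this kernel are understood as essential suprema. For small $\hbar$ the kernel is smooth on the sets considered below, so they are ordinary suprema.

\subsubsection{Universal limit at microscopic scales}

Let $\omega_n$ be the volume of the unit ball and let $\kappa=2\pi\omega_n^{-1/n}$. The two limits are the kernels of $\1_{(-\infty,0]}(-\Delta-\kappa^2)$ and $\1_{(-\infty,0]}(-\Delta+x_1)$, namely
\begin{align}
K_{\rm bulk}(x,y)&=\int_{|\xi|\le\kappa}e^{\ii\xi\cdot(x-y)}\frac{\dd\xi}{(2\pi)^n},\label{eq:bulk}\\
K_{\rm edge}(x,y)&=\int_0^\infty\Ai(x_1+s)\Ai(y_1+s)\int_{|\xi|^2\le s}e^{\ii\xi\cdot(x^\perp-y^\perp)}\frac{\dd\xi}{(2\pi)^{n-1}}\,\dd s .\label{eq:edge}
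\end{align}
Here $x=(x_1,x^\perp)\in\R\times\R^{n-1}$, and the inner integral in \eqref{eq:edge} equals $1$ if $n=1$. The following statements are Theorems II.1, II.2 and II.3 of \cite{DL}.

\begin{theorem}\label{thm:bulk}
Assume {\rm(H)}, and fix compact sets $\cA\subset\{V<\mu\}$ and $\cK\subset\R^{2n}$. For $x_0\in\cA$, set $\epsilon=\kappa\hbar/\sqrt{\mu-V(x_0)}$ and take any orthogonal $\cU$. There is a constant $C$ such that, for all $\hbar\in(0,1]$,
\[
\sup_{x_0\in\cA}\ \sup_{(x,y)\in\cK}\big|K_{x_0,\epsilon}(x,y)-K_{\rm bulk}(x,y)\big|\le C\hbar .
\]
\end{theorem}

\begin{theorem}\label{thm:edge}
Assume {\rm(H)}, and fix compact sets $\cA\subset\{V=\mu,\ \nabla V\ne0\}$ and $\cK\subset\R^{2n}$. For $x_0\in\cA$, set $\epsilon=\hbar^{2/3}|\nabla V(x_0)|^{-1/3}$ and take any orthogonal $\cU$ with $\cU\nabla V(x_0)=|\nabla V(x_0)|\mathrm e_1$. There is a constant $C$ such that, for all $\hbar\in(0,1]$,
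\[
\sup_{x_0\in\cA}\ \sup_{(x,y)\in\cK}\big|K_{x_0,\epsilon}(x,y)-K_{\rm edge}(x,y)\big|\le C\hbar^{1/3}.
\]
\end{theorem}

\begin{theorem}\label{thm:process}
Let $x_0,\epsilon,\cU$ be as in Theorem \ref{thm:bulk} (resp.\ Theorem \ref{thm:edge}). As $\hbar\to0$, the rescaled point process converges in distribution to the determinantal process with kernel $K_{\rm bulk}$ (resp.\ $K_{\rm edge}$).
\end{theorem}

The proof also gives the same rates for all derivatives of the kernels (Remark \ref{rem:deriv}), which \cite{DL} obtains in the bulk only. We do not revisit the results of \cite{DL} on macroscopic and mesoscopic fluctuations.

Here is the idea. After rescaling, $H_\hbar-\mu$ becomes an operator $H$ whose potential is close, on a ball of radius $r/\epsilon$, to that of a model $H_0=-\Delta-\kappa^2$ or $H_0=-\Delta+x_1$. In both theorems the claimed error is of order
\[
\delta=\epsilon^2/\hbar ,
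\]
the inverse of the time a classical particle needs to leave this ball. The heat kernel allows us to replace point evaluations by Gaussian test functions $u$. For these we prove that, for $0<\eta\le1$,
\begin{equation}\label{eq:key}
\big|\big\langle u,(H-\ii\eta)^{-1}u\big\rangle-\big\langle u,(H_0-\ii\eta)^{-1}u\big\rangle\big|\le C\Big(\epsilon+\frac{\delta^2}{\eta^2}\Big).
\end{equation}
The first term accounts for the potential inside the ball, and comes from a complex dilation or translation. The second accounts for the potential outside, and comes from a cutoff. The integral of the right-hand side over $\delta\le\eta\le1$ is $\cO(\delta)$, so Cauchy's formula yields the theorems.

\subsection{Discussion and related works}

\subsubsection{Semiclassical projector asymptotics}

To our knowledge, \cite{DL} contains the only earlier proof of Theorems \ref{thm:bulk} and \ref{thm:edge} in this generality. It follows H\"ormander's method \cite{Hor}. Agmon estimates reduce the problem to a globally smooth potential, and the propagator is then replaced by a parametrix. The resulting oscillatory integrals are analysed separately in the bulk and at the edge, where the phase degenerates, and a Fourier Tauberian theorem concludes. None of these steps is used here.

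Asymptotics on the diagonal were obtained earlier by Karadzhov \cite{Kar} and Ivrii \cite{Ivr}, also through the propagator. The edge kernel was derived non-rigorously from the heat kernel in \cite{DLMS}, and rigorously for the harmonic oscillator in \cite{HZZ}.

The approach closest to ours in spirit is that of Borodin and Olshanski \cite{BO}, which Bornemann \cite{Bor} applied to Sturm--Liouville operators. One rescales the operator and invokes strong resolvent convergence. This is very short, but it gives only strong convergence of the projectors, without a rate or pointwise information. Estimate \eqref{eq:key} is a quantitative version of that argument.

\subsubsection{Resolvent methods}

Our tools are classical. The passage from the resolvent to the projector is Pleijel's inequality \cite{Ple}, which Agmon and Kannai \cite{AK} used to obtain non-sharp remainders. Complex dilations are due to Aguilar and Combes \cite{AC}, and complex translations of Stark operators to Avron and Herbst \cite{AH}. For non-analytic potentials, the idea of truncating the Taylor series of the deformed operator and integrating a differential inequality is due to Mourre \cite{Mou} and to Jensen, Mourre and Perry \cite{JMP}. We apply it to the \emph{difference} of two resolvents, keeping track of the size of the perturbation.

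Stationary proofs of sharp trace asymptotics, based on pseudodifferential calculus, can be found in \cite{DS,ADF}. The principle that the potential may be changed far away is usually implemented with the wave equation, as in \cite{GPS}. We use instead the standard variational fact that an approximate solution determines $\langle u,(H-z)^{-1}u\rangle$ up to an error quadratic in its residual. The contribution of this article is the combination of these tools into the estimate \eqref{eq:key}, which is strong enough to give the sharp remainder.

\subsection{Organisation and notation}

Section \ref{sec:rescale} reduces the theorems to a statement about Gaussian test functions. In Section \ref{sec:resolvent} we prove \eqref{eq:key} and conclude. The Appendix contains explicit formulas for the model operators, a proof of Pleijel's inequality, and the deduction of Theorem \ref{thm:process}. Apart from the spectral theorem and interior elliptic regularity, the only facts quoted for Theorems \ref{thm:bulk} and \ref{thm:edge} are the Feynman--Kac formula \eqref{eq:FK} and the unitarity of the Fourier and Airy transforms.

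\begin{itemize}
\item $\|\cdot\|$ is the $L^2$ norm or the operator norm, $\cS$ is the Schwartz space, and $\jap{x}=(1+|x|^2)^{1/2}$.
\item $(f,g)=\int fg$ is the \emph{bilinear} pairing. Schr\"odinger operators and their resolvents are symmetric for it, even when the potential is complex.
\item Constants $C$ may depend on $n,V,\mu,\cA,\cK$, but on no other parameter.
\item $F(\lambda)=e^{2\lambda}\1_{\lambda\le0}$.
\item $\Gamma$ is the path which goes up from $0$ (excluded) to $\ii$, and then horizontally to $-\infty+\ii$. Its part above height $\delta$ is $\Gamma_\delta=\Gamma\cap\{\Im z\ge\delta\}$.
\end{itemize}

\section{The rescaled operator and its heat kernel}\label{sec:rescale}

In this section we Taylor expand the rescaled potential and deduce that its heat kernel is close to an explicit Gaussian.

\subsection{The rescaled potential}

By a change of variables, $K_{x_0,\epsilon}$ is the kernel of $\1_{(-\infty,0]}(H)$, where
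\[
H=-\Delta+Q,\qquad Q(x)=\frac{\epsilon^2}{\hbar^2}\big(V(x_0+\epsilon\,\cU^*x)-\mu\big).
\]
We compare $H$ with $H_0=-\Delta+Q_0$. The two cases differ only through the following data.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c|c|c}
 &\epsilon&\delta=\epsilon^2/\hbar&Q_0&K_0&D&b&\Phi_\theta(x)\\\hline
\text{bulk}&\asymp\hbar&\asymp\hbar&-\kappa^2&K_{\rm bulk}&x\cdot\nabla&1&e^{\ii\theta}x\\
\text{edge}&\asymp\hbar^{2/3}&\asymp\hbar^{1/3}&x_1&K_{\rm edge}&-\partial_{x_1}&0&x-\ii\theta\mathrm e_1
\end{array}
\]
Thus $\Phi_\theta$ is the flow of the vector field $D$ at imaginary time, and $nb$ is the divergence of $D$. In both cases $\epsilon\le C\delta$, and we must show that $|K_{x_0,\epsilon}-K_0|\le C\delta$ on $\cK$.

Fix $\chi\in C_c^\infty(\{|x|<1\},[0,1])$ equal to $1$ on $\{|x|\le\frac12\}$. For $r>0$, put
\[
\psi(x)=\chi(\epsilon x/r),\qquad W=\psi\,(Q-Q_0).
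\]

\begin{lem}\label{lem:pot}
There is $r>0$, independent of $\hbar,x_0,\cU$, such that $W\in C^\infty_c(\R^n,\R)$ and the following hold.
\begin{enumerate}
\item[\rm(a)] On $\{|x|\le r/\epsilon\}$, one has $|Q-Q_0|\le C\epsilon\jap{x}^2$ and $|Q|+|Q_0|\le C\delta^2/\epsilon^2$. On $\R^n$, one has $Q\ge-C\jap{x}$.
\item[\rm(b)] If $\epsilon\le r$, then $|D^kW|\le C\epsilon\jap{x}^2$ for $0\le k\le8$, and $|D^kW|\le\frac18$ for $1-b\le k\le8$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $r_0\le1$ such that the closed $r_0$-neighbourhood of $\cA$ lies in $\{V<M\}$, and let $r\le r_0$. The constant $C_0$ below does not depend on $r$.

In the bulk, $Q-Q_0=f(\epsilon x)$, where
\[
f(y)=\kappa^2\,\frac{V(x_0+\cU^*y)-V(x_0)}{\mu-V(x_0)} .
\]
For $|y|\le r_0$ and $0\le k\le8$ we have $|D^kf(y)|\le C|y|$. Since $D$ commutes with dilations, Leibniz's rule gives $|D^kW|\le C_0\min(r,\epsilon|x|)$.

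At the edge, $Q-Q_0=\epsilon^{-1}f(\epsilon x)$, where
\[
f(y)=\frac{V(x_0+\cU^*y)-\mu}{|\nabla V(x_0)|}-y_1
\]
vanishes to second order at $0$. Leibniz's rule now gives
\[
|W|\le C_0\epsilon|x|^2,\qquad|DW|\le C_0\min(r,\epsilon|x|),\qquad|D^kW|\le C_0\epsilon(\epsilon/r)^{k-2}\quad(2\le k\le8).
\]
In both cases, $r=\min(r_0,1/(8C_0))$ satisfies (b).

The first bound in (a) follows from the vanishing of $f$ at $0$. The second holds because $\delta^2/\epsilon^2=\epsilon^2/\hbar^2$, which is of order $1$ in the bulk and of order $1/\epsilon$ at the edge. The first bound gives $|Q|\le C\jap{x}$ for $|x|\le r/\epsilon$. For $|x|>r/\epsilon$, since $V$ is bounded from below, $Q\ge-C\epsilon^2/\hbar^2\ge-C/\epsilon\ge-C|x|/r$.
\end{proof}

\subsection{Reduction to Gaussian test functions}

Since $Q$ is locally integrable and bounded from below, the Feynman--Kac formula \cite[Section 6]{Sim} states that $e^{-H}$ has the integral kernel
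\begin{equation}\label{eq:FK}
g_x(y)=(4\pi)^{-n/2}e^{-|x-y|^2/4}\;\E\exp\Big(-\int_0^1Q(\gamma_t)\,\dd t\Big),\qquad\gamma_t=(1-t)x+ty+\sqrt2\,\beta_t ,
\end{equation}
where $\beta$ is a standard Brownian bridge in $\R^n$. If $Q$ is replaced by the affine function $Q_0$, the exponent is a Gaussian variable and the right-hand side becomes
\begin{equation}\label{eq:gauss}
u_x(y)=(4\pi)^{-n/2}\exp\Big(-\frac{|x-y|^2}{4}-Q_0\Big(\frac{x+y}{2}\Big)+\frac{|\nabla Q_0|^2}{12}\Big).
\end{equation}

\begin{prop}\label{prop:heat}
For all $\hbar\in(0,1]$ and almost every $(x,y)\in\cK$,
\[
\big|K_{x_0,\epsilon}(x,y)-K_0(x,y)\big|\le C\epsilon+\max_{u=u_x\pm u_y}\big|(u,F(H)u)-(u,F(H_0)u)\big| .
\]
\end{prop}

\begin{proof}
Let $m=\max_t|\gamma_t|$. We claim that, for every path,
\[
\Big|e^{-\int_0^1Q(\gamma_t)\dd t}-e^{-\int_0^1Q_0(\gamma_t)\dd t}\Big|\le C\epsilon\jap{m}^2e^{Cm}.
\]
Indeed, by Lemma \ref{lem:pot}(a) both exponentials are at most $Ce^{Cm}$. If $m\le r/\epsilon$, the exponents differ by at most $C\epsilon\jap{m}^2$. Otherwise $1\le\epsilon m/r$. This proves the claim.

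Now $m\le|x|+|y|+\sqrt2\max_t|\beta_t|$, and $\max_t|\beta_t|$ has exponential moments of all orders. Hence
\[
|g_x(y)-u_x(y)|\le C\epsilon\,e^{C|x|+C|y|-|x-y|^2/4},
\]
so that $\|g_x-u_x\|\le C\epsilon$ and $\|g_x\|+\|u_x\|\le C$ for $x$ in a bounded set.

An eigenfunction $v$ of $H$ with eigenvalue $\lambda$ satisfies $v(x)=e^\lambda(g_x,v)$ almost everywhere. Summing over a real orthonormal basis of eigenfunctions with $\lambda\le0$ gives the first of the identities
\[
K_{x_0,\epsilon}(x,y)=(g_x,F(H)g_y),\qquad K_0(x,y)=(u_x,F(H_0)u_y).
\]
The second is Lemma \ref{lem:model}(b). Since $\|F(H)\|\le1$, replacing $g_x,g_y$ by $u_x,u_y$ costs at most $C\epsilon$. We conclude by polarisation.
\end{proof}

\section{The resolvent at microscopic scale}\label{sec:resolvent}

Throughout this section, $\hbar$ is small enough that $\epsilon\le r$ and $\delta\le1$. We fix one of the functions $u$ of Proposition \ref{prop:heat}, and $x$ denotes again the variable in $\R^n$. By \eqref{eq:gauss}, $u$ is real on $\R^n$ and entire. The functions
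\[
u_\theta=u\circ\Phi_\theta,\qquad0\le\theta\le\tfrac12,
\]
stay in a fixed bounded subset of $\cS$, because $\Re e^{2\ii\theta}\ge\cos1>\frac12$. They satisfy $\partial_\theta u_\theta=\ii Du_\theta$.

We pass from $H_0$ to $H$ through the operator $H_1=H_0+W$. For $\Im z>0$, set
\[
G_0(z)=(u,(H_0-z)^{-1}u),\qquad G_1(z)=(u,(H_1-z)^{-1}u),\qquad G(z)=(u,(H-z)^{-1}u).
\]

\subsection{Complex deformation}

\begin{prop}\label{prop:deform}
For all $z\in\Gamma$, one has $|G_0(z)|\le C$ and $|G_1(z)-G_0(z)|\le C\epsilon$.
\end{prop}

\begin{proof}
If $\Im z=1$, then $|G_0(z)|\le\|u\|^2$. Moreover, the resolvent identity and Lemmas \ref{lem:pot}(b) and \ref{lem:model}(a) give
\[
|G_1(z)-G_0(z)|\le\|u\|\,\|W(H_0-z)^{-1}u\|\le C\epsilon .
\]

Let now $z=\ii\eta$ with $0<\eta\le1$. For $0\le\theta\le\frac12$ define, on the domain of $H_0$,
\[
L^0_\theta=-e^{-2\ii b\theta}\Delta+Q_0\circ\Phi_\theta-z,\qquad L_\theta=L^0_\theta+W_\theta,\qquad W_\theta=\sum_{k=0}^7\frac{(\ii\theta)^k}{k!}D^kW .
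\]
The polynomial $W_\theta$ is a substitute for $W\circ\Phi_\theta$. Note that $L^0_0=H_0-z$ and $L_0=H_1-z$.

\medskip\noindent\emph{Step 1: bounds on the deformed resolvents.}
We have $L^0_\theta=e^{-2\ii b\theta}(H_0-z_\theta)$, where $z_\theta=e^{2\ii\theta}(\kappa^2+z)-\kappa^2$ in the bulk and $z_\theta=z+\ii\theta$ at the edge. Since $\kappa\ge1$, in both cases $\Im z_\theta\ge\theta+\eta/2$. By Lemma \ref{lem:pot}(b),
\[
\big|\Im(e^{2\ii b\theta}W_\theta)\big|\le2b\theta|W|+\tfrac18(e^\theta-1)\le\theta/2 .
\]
So $e^{2\ii b\theta}L_\theta$ is the sum of the self-adjoint operator $H_0$ and a bounded function whose imaginary part is at most $-(\theta+\eta)/2$. Therefore $L_\theta$ is invertible, $L_\theta^{-1}$ is a $C^1$ function of $\theta$ in norm, and
\begin{equation}\label{eq:inv}
\|L_\theta^{-1}\|\le2/(\theta+\eta).
\end{equation}
Let $w_\theta=L_\theta^{-1}u_\theta$ and $w^0_\theta=(L_\theta^0)^{-1}u_\theta$, so that $w_\theta-w^0_\theta=-L_\theta^{-1}W_\theta w_\theta^0$. By \eqref{eq:inv} and Lemmas \ref{lem:model}(a) and \ref{lem:pot}(b),
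\begin{equation}\label{eq:w}
\|w_\theta\|\le C\theta^{-1},\qquad\|\jap{x}^2w^0_\theta\|\le C\theta^{-5},\qquad\|w_\theta-w^0_\theta\|\le C\epsilon\,\theta^{-6}.
\end{equation}
We also note that $w_\theta\in\cS$, which justifies the integrations by parts below. Indeed, $w_\theta$ is smooth by elliptic regularity, so $L^0_\theta w_\theta=u_\theta-W_\theta w_\theta\in\cS$, and $(L_\theta^0)^{-1}$ preserves $\cS$ by Lemma \ref{lem:model}(a).

\medskip\noindent\emph{Step 2: an almost conserved quantity.}
Direct computation gives $\partial_\theta L^0_\theta=\ii[D,L^0_\theta]$ and $\partial_\theta W_\theta=\ii DW_\theta-\frac{\theta^7}{7!}D^8W$, whence
\[
\partial_\theta L_\theta=\ii[D,L_\theta]-\frac{\theta^7}{7!}D^8W .
\]
The transpose of $D$ is $-D-nb$, and $L_\theta w_\theta=u_\theta$. Hence
\[
(w_\theta,[D,L_\theta]w_\theta)=(w_\theta,Du_\theta)-(u_\theta,Dw_\theta)=2(w_\theta,Du_\theta)+nb\,(u_\theta,w_\theta).
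\]
Let $J(\theta)=e^{\ii nb\theta}(u_\theta,L_\theta^{-1}u_\theta)$. The last two displays yield
\begin{equation}\label{eq:J}
\begin{aligned}
J'(\theta)&=e^{\ii nb\theta}\Big(\ii nb\,(u_\theta,w_\theta)+2\ii\,(Du_\theta,w_\theta)-(w_\theta,(\partial_\theta L_\theta)w_\theta)\Big)\\
&=e^{\ii nb\theta}\,\frac{\theta^7}{7!}\int w_\theta^2\,D^8W .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: comparison at $\theta=\frac12$.}
By \eqref{eq:w}, \eqref{eq:J} and Lemma \ref{lem:pot}(b),
\[
|J'(\theta)|\le\theta^7\|w_\theta\|\Big(\|(D^8W)\,w_\theta^0\|+\tfrac18\|w_\theta-w_\theta^0\|\Big)\le C\epsilon .
\]
As $J(0)=G_1(z)$, this gives $|G_1(z)-J(\frac12)|\le C\epsilon$. Applying \eqref{eq:J} with $W=0$ shows that $J^0(\theta)=e^{\ii nb\theta}(u_\theta,w^0_\theta)$ is constant, so $G_0(z)=J^0(\frac12)$. Finally, \eqref{eq:w} at $\theta=\frac12$ gives $|J^0(\frac12)|\le C$ and $|J(\frac12)-J^0(\frac12)|\le C\epsilon$.
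\end{proof}

\subsection{Changing the potential far away}

\begin{prop}\label{prop:cutoff}
For all $z\in\Gamma$, one has $|G(z)-G_1(z)|\le C\delta^2/(\Im z)^2$.
\end{prop}

\begin{proof}
Let $\eta=\Im z\in(0,1]$ and $w=(H_1-z)^{-1}u$. This function is smooth and, by Proposition \ref{prop:deform},
\[
\|w\|^2=\eta^{-1}\Im G_1(z)\le C/\eta .
\]
We have $-\Delta w=u+(z-Q_0-W)w$ and $\Re z\le0$. On the support of $\psi$, Lemma \ref{lem:pot}(a) gives $|Q_0+W|\le C\delta^2/\epsilon^2$. Integrating by parts and using $\epsilon\le C\delta$, we get
\begin{equation}\label{eq:grad}
\int\psi^2|\nabla w|^2=\Re\int\psi^2\,\overline w\,(-\Delta w)+\frac12\int|w|^2\Delta(\psi^2)\le\frac{C\delta^2}{\epsilon^2\eta}.
\end{equation}

Let $\varphi(x)=\chi(2\epsilon x/r)$. On the support of $\varphi$ we have $\psi=1$, hence $Q=Q_0+W$. So $\varphi w\in C_c^\infty$ lies in the domain of $H$, and
\[
(H-z)(\varphi w)=u+\rho,\qquad\rho=-2\nabla\varphi\cdot\nabla w-w\Delta\varphi-(1-\varphi)u .
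\]
Since $|\nabla\varphi|\le C\epsilon\psi$, $|\Delta\varphi|\le C\epsilon^2$ and $\|(1-\varphi)u\|\le C\epsilon^2$, the bound \eqref{eq:grad} implies
\[
\|\rho\|^2\le C\delta^2/\eta .
\]
With $R=(H-z)^{-1}$ we have $Ru=\varphi w-R\rho$. Using this twice, together with the symmetry of $R$,
\[
G(z)=(u,\varphi w)-(Ru,\rho)=(u,\varphi w)-(\varphi w,\rho)+(R\rho,\rho).
\]
One more integration by parts gives $(\varphi w,\rho)=\int|\nabla\varphi|^2w^2-\int\varphi(1-\varphi)uw$. Therefore
\[
G(z)-G_1(z)=-\int(1-\varphi)^2uw-\int|\nabla\varphi|^2w^2+(R\rho,\rho).
\]
The first two terms are at most $C\epsilon^2/\eta$ in modulus. The third is at most $\eta^{-1}\|\rho\|^2\le C\delta^2/\eta^2$.
\end{proof}

\subsection{From the resolvent to the projector}

\begin{proof}[Proof of Theorems \ref{thm:bulk} and \ref{thm:edge}]
By Proposition \ref{prop:heat}, it suffices to show that
\begin{equation}\label{eq:goal}
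\big|(u,F(H)u)-(u,F(H_0)u)\big|\le C\delta .
\end{equation}
The left-hand side is at most $\|u\|^2$, so we may indeed assume that $\hbar$ is small. Propositions \ref{prop:deform} and \ref{prop:cutoff} give
\[
|G(z)-G_0(z)|\le C\Big(\epsilon+\frac{\delta^2}{(\Im z)^2}\Big)\quad(z\in\Gamma),\qquad|G(\ii\delta)|+|G_0(\ii\delta)|\le C .
\]
The functions $G$ and $G_0$ are the Stieltjes transforms of the spectral measures of $u$ for $H$ and $H_0$, both of mass $\|u\|^2$. Applying Lemma \ref{lem:pleijel} to each of them, we bound the left-hand side of \eqref{eq:goal} by
\[
C\delta+\int_{\Gamma_\delta}e^{2\Re z}\,|G(z)-G_0(z)|\,|\dd z|\le C\delta+C\int_\delta^1\frac{\delta^2}{\eta^2}\,\dd\eta\le C\delta .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:deriv}
For small $\hbar$, the same rates hold in $C^k(\cK)$ for every $k$. To see this, let $K^j$ and $K_0^j$ be the kernels of $H^j\1_{(-\infty,0]}(H)$ and $H_0^j\1_{(-\infty,0]}(H_0)$, and let $Z_j=K^j-K^j_0$. For $j\ge1$, repeat the proof with $\lambda^jF(\lambda)$ in place of $F(\lambda)$ and $z^je^{2z}$ in place of $e^{2z}$. Lemma \ref{lem:pleijel} becomes immediate, since $|z^j/(z-\lambda)|\le1$ on the segment from $0$ to $\ii\delta$. Thus every $Z_j$ is $\cO(\delta)$ locally uniformly. Moreover,
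\[
\big(-\Delta_x-\Delta_y+Q(x)+Q(y)\big)Z_j=2Z_{j+1}-\big((Q-Q_0)(x)+(Q-Q_0)(y)\big)K_0^j ,
\]
where $K^j_0$ is smooth and $Q-Q_0=\cO(\epsilon)$ locally in every $C^k$ norm. By interior elliptic estimates and induction on $\ell$, every $Z_j$ is $\cO(\delta)$ in the local Sobolev space of order $2\ell$, for every $\ell$.
\end{rem}

\appendix
\section{Appendix}

\subsection{The model operators}

Let $H_0=-\Delta+Q_0$, with $Q_0=-\kappa^2$ or $Q_0=x_1$, and write $a=\nabla Q_0$. On the Fourier side, the equation $\ii\partial_tf=H_0f$ is a transport equation, whose solution is
\begin{equation}\label{eq:flow}
\widehat{e^{-\ii tH_0}f}(\xi)=\exp\Big(-\ii\int_0^t\big(|\xi+sa|^2+Q_0(0)\big)\dd s\Big)\,\widehat f(\xi+ta).
\end{equation}
This unitary group preserves $\cS$, so $H_0$ is essentially self-adjoint on $\cS$.

\begin{lem}\label{lem:model}
{\rm(a)} If $\Im\zeta>0$, then $(H_0-\zeta)^{-1}$ preserves $\cS$. Uniformly in $\zeta$ and for $f$ in a bounded subset of $\cS$,
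\[
\|\jap{x}^2(H_0-\zeta)^{-1}f\|\le C\big(1+(\Im\zeta)^{-5}\big).
\]
{\rm(b)} With $u_x$ as in \eqref{eq:gauss}, one has $(u_x,F(H_0)u_y)=K_0(x,y)$.
\end{lem}

\begin{proof}
(a) By \eqref{eq:flow}, each Schwartz seminorm of $e^{-\ii tH_0}f$ grows at most polynomially in $t$. The gradient of the phase in \eqref{eq:flow} is $2t(\xi+ta)-t^2a$, so differentiating twice in $\xi$ gives $\|\jap{x}^2e^{-\ii tH_0}f\|\le C\jap{t}^4$. Both claims follow from
\[
(H_0-\zeta)^{-1}f=\ii\int_0^\infty e^{\ii t\zeta}e^{-\ii tH_0}f\,\dd t .
\]

(b) The Fourier and Airy transforms provide a unitary map $f\mapsto\big((f,e_\sigma)\big)_\sigma$ which turns $H_0$ into multiplication by $\lambda_\sigma$, where
\[
\begin{array}{llll}
\text{bulk:}&\sigma=\xi\in\R^n,&e_\sigma(x)=(2\pi)^{-n/2}e^{-\ii\xi\cdot x},&\lambda_\sigma=|\xi|^2-\kappa^2,\\[3pt]
\text{edge:}&\sigma=(s,\xi)\in\R\times\R^{n-1},&e_\sigma(x)=(2\pi)^{(1-n)/2}\Ai(x_1+s)e^{-\ii\xi\cdot x^\perp},&\lambda_\sigma=|\xi|^2-s .
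\end{array}
\]
Each $e_\sigma$ is bounded and solves $H_0e_\sigma=\lambda_\sigma e_\sigma$. For fixed $x$, the Gaussian
\[
p_t(y)=(4\pi t)^{-n/2}\exp\Big(-\frac{|x-y|^2}{4t}-t\,Q_0\Big(\frac{x+y}2\Big)+\frac{t^3|a|^2}{12}\Big)
\]
solves $\partial_tp_t=-H_0p_t$, equals $u_x$ at $t=1$, and tends to the Dirac mass at $x$ as $t\to0$. Hence $e^{t\lambda_\sigma}(p_t,e_\sigma)$ does not depend on $t$, and $(u_x,e_\sigma)=e^{-\lambda_\sigma}e_\sigma(x)$. Consequently
\[
(u_x,F(H_0)u_y)=\int_{\lambda_\sigma\le0}\overline{e_\sigma(x)}\,e_\sigma(y)\,\dd\sigma ,
\]
which is \eqref{eq:bulk} or \eqref{eq:edge}.
\end{proof}

\subsection{Pleijel's inequality}

The next lemma is the inequality of \cite{Ple}, with an exponential weight.

\begin{lem}\label{lem:pleijel}
Let $\nu$ be a finite positive measure on $\R$, and let $S(z)=\int(\lambda-z)^{-1}\dd\nu(\lambda)$. For $0<\delta\le1$,
\[
\Big|\int F\,\dd\nu+\frac1\pi\Im\int_{\Gamma_\delta}e^{2z}S(z)\,\dd z\Big|\le2\delta\,|S(\ii\delta)|+\delta\,\nu(\R).
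\]
\end{lem}

\begin{proof}
The path $\Gamma$ and its mirror image surround the negative half-line. For $\lambda\ne0$, Cauchy's formula thus gives $F(\lambda)=\frac1\pi\Im\int_\Gamma\frac{e^{2z}}{z-\lambda}\dd z$. On the segment from $0$ to $\ii\delta$ we have $|e^{2z}-1|\le2|z-\lambda|$, and
\[
\Im\int_0^{\ii\delta}\frac{\dd z}{z-\lambda}=-\alpha(\lambda),\qquad\text{where }\alpha(\lambda)=\arctan(\delta/\lambda).
\]
Therefore
\begin{equation}\label{eq:pl}
\Big|F(\lambda)+\frac1\pi\Im\int_{\Gamma_\delta}\frac{e^{2z}}{\lambda-z}\,\dd z+\frac{\alpha(\lambda)}\pi\Big|\le\delta .
\end{equation}
Letting $\lambda\uparrow0$ extends \eqref{eq:pl} to $\lambda=0$, with $\alpha(0)=-\pi/2$. Next,
\[
\frac{\delta}{\lambda-\ii\delta}=\sin\alpha\cos\alpha+\ii\sin^2\alpha,\qquad|\alpha-\sin\alpha\cos\alpha|=2\int_0^{|\alpha|}\sin^2t\,\dd t\le\pi\sin^2\alpha .
\]
Hence $|\int\alpha\,\dd\nu|\le\delta|\Re S(\ii\delta)|+\pi\delta\Im S(\ii\delta)$. It remains to integrate \eqref{eq:pl} against $\nu$.
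\end{proof}

\subsection{Determinantal point processes}

\begin{proof}[Proof of Theorem \ref{thm:process}]
A self-adjoint, locally trace-class operator between $0$ and the identity defines a unique determinantal process \cite[Theorem 3]{Sos}. This applies to $K_0$, which is the continuous kernel of an orthogonal projection. For $f\in C_c(\R^n,\R_+)$, the Laplace functional of the process with kernel $K$ is
\[
1+\sum_{k\ge1}\frac1{k!}\int_{\R^{nk}}\prod_{j=1}^k\big(e^{-f(x_j)}-1\big)\det_{k\times k}\big[K(x_i,x_j)\big]\,\dd x_1\cdots\dd x_k .
\]
Take $K=K_{x_0,\epsilon}$. By Theorems \ref{thm:bulk} and \ref{thm:edge}, each term converges to the corresponding term for $K_0$. By Hadamard's inequality, the $k$-th term is at most $C_f^k\,k^{k/2}/k!$, which is summable. So the Laplace functionals converge, and this is convergence in distribution.
\end{proof}

\end{document}
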